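\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\title[Percolation on arbitrary tilings]{Percolation on arbitrary tilings\\ in three or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benjamini conjectured that if the unit square is tiled by squares in an arbitrary way, and the tiles are coloured by fair coins, then the probability of a crossing is bounded below by an absolute constant. We prove the corresponding statement in every dimension $d \ge 3$, with no assumption on the sizes or degrees of the tiles, and show that the probability tends to $1$ as the largest tile shrinks. The planar case remains open. The main new tool is a sharp inequality for the number of disjoint monochromatic separating surfaces. It also implies that, for $d \ge 3$, both colours percolate in every stationary Voronoi tessellation, and more generally every stationary convex tessellation, whose cell diameters have a finite $d$th moment. No mixing is needed, and for convex tessellations the order of the moment is optimal.
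\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Divide space into cells, and colour each cell red or blue by tossing a fair coin. How much does the geometry of the cells affect the connectivity of the red region? For the Voronoi cells of a planar Poisson process the answer is now well understood. Bollob\'as and Riordan~\cite{BR} showed that the fair colouring is critical, Tassion~\cite{T} proved the box-crossing property, and Cardy's formula has recently been established in~\cite{OAI}. Moreover, Ahlberg, Griffiths, Morris and Tassion~\cite{AGMT} proved a conjecture of Benjamini, Kalai and Schramm~\cite{BKS}, according to which revealing the tessellation typically has almost no effect on the probability of a crossing. All of these proofs use the symmetry and the spatial independence of the Poisson process.

Benjamini~\cite[Conjecture~2.2]{B} (see also~\cite{BK}) proposed that a lower bound on crossing probabilities should need neither. He conjectured that for \emph{every} tiling of the unit square by squares, with at most three meeting at a point, the probability of a red crossing is at least an absolute constant. Peled~\cite{P} proved this for finite tilings when each tile is red with probability close to~$1$, by a method that applies to packings in any dimension. For fair colourings, Li~\cite{L} recently used an identity from~\cite{OAI} to bound planar crossing probabilities in terms of effective conductance, and deduced that transient plane triangulations of bounded degree percolate. In a general tiling, however, a large tile may touch arbitrarily many small ones, and the conductance can be arbitrarily large.

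In this paper we prove the statement of Benjamini's conjecture in every dimension except two. Let $\T$ be a family of compact convex subsets of $\RR^d$, called \emph{tiles}, and let $\omega \colon \T \to \{-1,1\}$ be a uniformly random colouring, where $1$ stands for red and $-1$ for blue. If the tiles cover $[0,1]^d$, we write $H$ for the event that some path in $[0,1]^d$ joins the bottom face $\{x_d = 0\}$ to the top face $\{x_d = 1\}$ and is contained in the union of the red tiles. Note that tiles are closed, so two red tiles are connected as soon as they touch.

\begin{thm}\label{thm:cubes}
For every $d \ge 3$ there exists $c > 0$ such that
$$\Pr(H) \, \ge \, c$$
for every tiling of $[0,1]^d$ by finitely many cubes. Moreover, if every cube has side length at most $\delta \le 1$, then $\Pr(H) \ge 1 - 2\exp(-c\,\delta^{-c})$.
\end{thm}

The first assertion would follow from the planar conjecture by taking a slice. We do not prove the planar conjecture, and Remark~\ref{rmk:sharp} shows exactly where our argument falls short of it.

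The same method produces infinite clusters. Let us say that a colour \emph{percolates} if the union of the tiles of that colour has an unbounded connected component. One expects that in three or more dimensions both colours percolate in any reasonable colour-symmetric model. This was proved for site percolation on $\Z^3$ by Campanino and Russo~\cite{CR}, and for a class of smooth, positively correlated Gaussian fields by Duminil-Copin, Rivera, Rodriguez and Vanneuville~\cite{DRRV}. Our second theorem gives a criterion that involves only the diameters of the tiles.

\begin{thm}\label{thm:infinite}
Let $d \ge 3$, and let $\T$ be a locally finite cover of $\RR^d$ by compact convex sets. Suppose that
\begin{equation}\label{eq:summable}
\sum_{T \in \T} \min\bigg\{ 1, \, \frac{\diam(T)}{1 + \dist(0,T)} \bigg\}^s \, < \, \infty
\end{equation}
for some $0 < s < (d-1)\log_2 3$. Then almost surely both colours percolate.
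\end{thm}

The point of the exponent is that
\begin{equation}\label{eq:numerology}
(d-1)\log_2 3 \, > \, d + \frac{1}{10} \qquad \text{for every } d \ge 3.
\end{equation}
Thus~\eqref{eq:summable} holds, for example, for the Voronoi tessellation of every Delone (that is, uniformly discrete and relatively dense) subset of $\RR^d$. For random tessellations we obtain the following quenched result. A \emph{convex tessellation} is a locally finite cover of $\RR^d$ by convex bodies with disjoint interiors, and a random one is \emph{stationary} if its law is invariant under translations. We write $z(T)$ for the lexicographically smallest point of $T$, and
$$m_a \, = \, \Ex\bigg[ \sum_{T \in \T \,:\, z(T) \in [0,1)^d} \diam(T)^a \bigg].$$
When the cells have finite intensity, $m_a$ is that intensity times the $a$th moment of the diameter of the typical cell.

\begin{thm}\label{thm:stationary}
Let $d \ge 3$. In every stationary convex tessellation of $\RR^d$ with $m_d < \infty$, almost surely both colours percolate. On the other hand, there is a stationary convex tessellation with $m_a < \infty$ for all $0 \le a < d$ in which almost surely neither colour percolates.
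\end{thm}

We stress that no mixing, positive association or rotational symmetry is assumed. The theorem applies to the Voronoi tessellation of any stationary point process that satisfies the moment condition. That condition holds automatically if the volume of each cell is at least a constant times $\diam(T)^d$.

The lower bounds in all three theorems come from a single estimate, in which the tiles may overlap and may be arbitrarily thin. Define the \emph{width} $w(T)$ of a tile to be the $\ell_\infty$-diameter of the projection of $T \cap [0,1]^d$ onto the first $d-1$ coordinates.

\begin{thm}\label{thm:main}
For every $d \ge 2$ and $0 < s < (d-1)\log_2 3$, there exist $C,c > 0$ such that the following holds. Let $\T$ be a finite cover of $[0,1]^d$ by compact convex sets, and set $S = \sum_{T \in \T} w(T)^s$. Then
$$\Pr(H) \, \ge \, 2^{-1-CS} \qquad \text{and} \qquad \Pr(H) \, \ge \, 1 - 2\exp\big( - c\, S^{-(d-1)/s} \big).$$
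\end{thm}

Our starting point is the identity $\Pr(H) = \Ex\big[2^{-X}\big]$ of~\cite[Lemma~3.2]{AGMT}, in which $X$ counts the disjoint monochromatic paths that cross a planar rectangle in the transverse direction. It is proved by colour-switching, a technique that goes back to~\cite{ADA,Sm}. The identity remains true in higher dimensions if paths are replaced by \emph{walls}, that is, minimal sets of tiles separating the bottom from the top. It therefore suffices to bound the expected number of disjoint monochromatic walls.

The key new idea is an inequality comparing this number for a vertical column $Q$ with the same number for two thinner columns $Q_1, Q_2 \subset Q$. A wall in $Q$ contains a wall in each $Q_j$, so $X(Q_1) + X(Q_2) \ge 2X(Q)$. We will show (see Theorem~\ref{thm:halving}) that if no tile meets both $Q_1$ and $Q_2$, then
\begin{equation}\label{eq:key}
\Ex\big[ X(Q_1) \big] + \Ex\big[ X(Q_2) \big] \, \ge \, 3\, \Ex\big[ X(Q) \big] - 1.
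\end{equation}
Roughly speaking, above each monochromatic wall of $Q$, the next monochromatic walls of $Q_1$ and $Q_2$ have independent colours. Half of the time they disagree, and then one of them cannot be part of the next monochromatic wall of $Q$.

Applying~\eqref{eq:key} once in each horizontal direction, we see that halving the width of a column multiplies the number of walls by $(3/2)^{d-1}$, on average. On the other hand, once the column is as thin as the tiles, the number of walls is at most about the reciprocal of its width. Since $(3/2)^{d-1} > 2$ when $d \ge 3$, the original column must have had few walls. Tiles that are too wide to be separated at a given stage are simply discarded. Each of them costs at most one wall, however many neighbours it has, and this is why degrees play no role.

The paper is organised as follows. In Section~\ref{sec:walls} we define walls, explore them from the bottom upwards, and extend the identity of~\cite{AGMT}. In Section~\ref{sec:counting} we prove~\eqref{eq:key} and iterate it. In Section~\ref{sec:proofs} we deduce Theorems~\ref{thm:cubes}--\ref{thm:main}. Apart from elementary probability, the only result we use without proof is the nerve theorem for convex sets.

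\section{Walls and colour-switching}\label{sec:walls}

Throughout this section and the next, $d \ge 2$ and $\T$ is a finite cover of $[0,1]^d$ by compact convex sets. A \emph{column} is a set of the form
$$Q \, = \, I_1 \times \cdots \times I_{d-1} \times [0,1],$$
where each $I_j \subset [0,1]$ is a closed interval of positive length.

Given a column $Q$, we define a graph $G_Q$. Its vertices are the tiles that meet $Q$, together with two uncoloured vertices $\bot$ and $\top$. A tile $T$ represents the set $T \cap Q$, while $\bot$ and $\top$ represent the bottom and top faces of $Q$. Two vertices are adjacent if the sets they represent intersect. The graph $G_Q$ is connected, and $\bot$ is not adjacent to $\top$.

\begin{defn}
A \emph{cut} of $Q$ is a set of tiles in $G_Q$ that meets every path from $\bot$ to $\top$. A \emph{wall} is a cut that is minimal under inclusion. For a wall $M$, let $U(M)$ be the vertex set of the component of $\top$ in $G_Q - M$, and let $B(M)$ be the set of all other vertices of $G_Q$. We write $M \prec M'$ if $M' \subset U(M)$.
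\end{defn}

Thus $B(M)$ consists of the vertices on or below $M$. Walls are non-empty, and by minimality each $T \in M$ lies on a path from $\bot$ to $\top$ that meets $M$ only at $T$. In particular, each $T \in M$ is joined to $\bot$ by a path in $B(M)$. Moreover, $M$ is exactly the set of vertices of $B(M)$ with a neighbour in $U(M)$, so $B(M)$ determines $M$.

\subsection{The order on walls}

The following lemma is where convexity is used. The parity argument in its proof is of the kind used by Tim\'ar~\cite{Ti}.

\begin{lemma}\label{lem:connected}
Every wall induces a connected subgraph of $G_Q$.
\end{lemma}

\begin{proof}
The nerve theorem states that the nerve of a finite family of compact convex sets is homotopy equivalent to their union (see~\cite[Section~4.4]{M}). The graph $G_Q$ is the $1$-skeleton of the nerve of such a family, whose union is the contractible set $Q$. Hence every element of the mod $2$ cycle space of $G_Q$ is a sum of triangles.

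Suppose that a wall $M$ is the disjoint union of non-empty sets $M'$ and $M''$ with no edge between them. Let $A$ be the component of $\bot$ in $G_Q - M$, and call an edge \emph{marked} if it joins $A$ to $M'$. If a triangle contains a marked edge, then its third vertex is adjacent to both $A$ and $M'$, and so lies in $A \cup M'$. Thus every triangle contains an even number of marked edges, and so does every element of the cycle space.

Now take two paths from $\bot$ to $\top$, each meeting $M$ in a single vertex, the first in $M'$ and the second in $M''$. The first contains exactly one marked edge, and the second contains none. Their sum lies in the cycle space, which is a contradiction.
\end{proof}

It follows that disjoint walls cannot cross.

\begin{lemma}\label{lem:order}
Let $M$ and $M'$ be walls of $Q$.
\begin{itemize}
\item[$(a)$] If $M \prec M'$, then $B(M) \subset B(M')$. In particular, $\prec$ is transitive.
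\item[$(b)$] If $M$ and $M'$ are disjoint, then $M \prec M'$ or $M' \prec M$.
\item[$(c)$] If $M$ and $M'$ are disjoint and $M$ meets $B(M')$, then $M \prec M'$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(a)$, each vertex of $M$ is joined to $\bot$ by a path in $B(M)$, and this path avoids $M'$. So $U(M')$ is disjoint from $M$. Since $U(M')$ is connected and contains $\top$, we have $U(M') \subset U(M)$.

For $(b)$, follow a path from $\top$ to $\bot$ until it first meets $M \cup M'$, say at a vertex of $M'$. This vertex lies in $U(M)$. By Lemma~\ref{lem:connected}, $M'$ is connected, and it avoids $M$, so $M' \subset U(M)$.

Finally, $(c)$ follows from $(b)$, since the hypothesis excludes $M' \prec M$.
\end{proof}

We now bring in the colours. Given a set $F$ of `forbidden' tiles, say that a wall is \emph{$F$-admissible} if it is monochromatic and disjoint from $F$. Forbidden tiles remain in the graph, so paths may use them, but admissible walls may not.

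\begin{lemma}\label{lem:lowest}
If there is an $F$-admissible wall, then there is a unique one, $M$, such that $B(M) \subset B(M')$ for every $F$-admissible wall $M'$. We call it the \emph{lowest} $F$-admissible wall. It has the following properties.
\begin{itemize}
\item[$(a)$] If $M'$ is an $F$-admissible wall of the other colour, then $M \prec M'$.
\item[$(b)$] For each fixed wall $M$, the event that $M$ is the lowest $F$-admissible wall depends only on the colours of the tiles in $B(M) \setminus F$, and is unchanged if all these colours are reversed.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that there is a red $F$-admissible wall, and let $W$ be the set of red tiles outside $F$. Let $A$ be the component of $\bot$ in $G_Q - W$, and let $\partial A \subset W$ be the set of vertices outside $A$ with a neighbour in $A$. Let $U$ be the component of $\top$ in $G_Q - (A \cup \partial A)$, and let $M_+$ be the set of vertices outside $U$ with a neighbour in $U$. Then $M_+ \subset \partial A$ is a cut, and each of its vertices has neighbours in both $A$ and $U$. So $M_+$ is a red $F$-admissible wall, with $U(M_+) = U$. If $M' \subset W$ is any wall, then $A$ is a connected set that contains $\bot$ and avoids $M'$, and hence $U(M')$ is disjoint from $A \cup \partial A$. It follows that $U(M') \subset U$, that is, $B(M_+) \subset B(M')$.

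Define $M_-$ in the same way if there is a blue $F$-admissible wall. If both $M_+$ and $M_-$ exist then they are disjoint, so by Lemma~\ref{lem:order} one of $B(M_+)$ and $B(M_-)$ contains the other. This proves existence, and uniqueness holds because $B(M)$ determines $M$.

Part $(a)$ follows from Lemma~\ref{lem:order}$(c)$, since $M \subset B(M) \subset B(M')$. For $(b)$, note that $M$ is the lowest $F$-admissible wall if and only if it is $F$-admissible and no wall $M'$ with $B(M') \subsetneq B(M)$ is $F$-admissible. All such walls $M'$ are contained in $B(M)$.
\end{proof}

\subsection{The exploration}

Fix a column $Q$ and a set $F$ of tiles, and put $B_0 = \emptyset$. For $i = 1,2,\ldots$, let $M_i$ be the lowest $(F \cup B_{i-1})$-admissible wall of $Q$, let $\sigma_i \in \{-1,1\}$ be its colour, and put $B_i = B(M_i)$. We stop when there is no such wall, and write
$$X \, = \, X(Q,F)$$
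for the number of walls found. By construction and Lemma~\ref{lem:order}, we have $M_1 \prec \cdots \prec M_X$ and $B_1 \subset \cdots \subset B_X$. In particular the walls $M_i$ are disjoint. We call $(\sigma_1,\ldots,\sigma_X)$ the \emph{word} of $(Q,F)$.

By Lemma~\ref{lem:lowest}$(b)$, the event that the first $i$ walls and their colours take given values depends only on the colours in the corresponding set $B_i$. Consequently,
\begin{equation}\label{eq:fresh}
\begin{gathered}
\text{given } X \ge i \text{ and } (M_1,\sigma_1,\ldots,M_i,\sigma_i), \\
\text{the colours outside } B_i \text{ are independent and uniform.}
\end{gathered}
\end{equation}

Call a sequence $L_1 \prec \cdots \prec L_k$ of $F$-admissible walls of $Q$ a \emph{stack} for $(Q,F)$. The next lemma says that the exploration does at least as well as any stack, even when colours are taken into account.

\begin{lemma}\label{lem:subword}
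The sequence of colours of any stack for $(Q,F)$ is a subsequence of the word of $(Q,F)$.
\end{lemma}

\begin{proof}
Let $L_1 \prec \cdots \prec L_k$ be a stack. We will find indices $0 = j_0 < j_1 < \cdots < j_k \le X$ such that, for each $\ell \ge 1$, the wall $M_{j_\ell}$ has the colour of $L_\ell$ and $B_{j_\ell} \subset B(L_\ell)$.

Suppose that $j_{\ell-1}$ has been found. Then $L_\ell$ is disjoint from $B_j$ for $j = j_{\ell-1}$. Whenever $L_\ell$ is disjoint from $B_j$, it is $(F \cup B_j)$-admissible, so $M_{j+1}$ exists and $B_{j+1} \subset B(L_\ell)$. If $M_{j+1}$ has the colour of $L_\ell$, set $j_\ell = j+1$. Otherwise $M_{j+1} \prec L_\ell$ by Lemma~\ref{lem:lowest}$(a)$, so $L_\ell$ is disjoint from $B_{j+1}$, and we repeat the step. Since $X$ is finite, the first case eventually occurs.
\end{proof}

In particular, $X(Q,F)$ is the maximum length of a stack. This shows that forbidding a tile is cheap.

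\begin{cor}\label{cor:forbid}
If $F \subset F'$, then
$$X(Q,F) \, \le \, X(Q,F') + \big| \big\{ T \in F' \setminus F \,:\, T \cap Q \ne \emptyset \big\} \big|.$$
\end{cor}

\begin{proof}
Take the walls found in the exploration of $(Q,F)$, and remove those that meet $F'$. The walls are disjoint, so each tile of $F' \setminus F$ accounts for at most one removal. What remains is a stack for $(Q,F')$.
\end{proof}

We finish the section with the colour-switching lemma. Its second part is the extension of~\cite[Lemma~3.2]{AGMT} to walls, and the proof is the same.

\begin{lemma}\label{lem:switch}
Conditional on $X(Q,F) = k$, the word of $(Q,F)$ is uniformly distributed on $\{-1,1\}^k$. Moreover,
$$\Pr(H) \, = \, \Ex\Big[ 2^{-X([0,1]^d,\,\emptyset)} \Big].$$
\end{lemma}

\begin{proof}
Fix a possible outcome $(M_1,\ldots,M_k)$ of the whole exploration, and let $1 \le i \le k$. Take a colouring that produces this outcome, and reverse the colours of all tiles outside $B_{i-1}$. By Lemma~\ref{lem:lowest}$(b)$, the first $i-1$ walls and their colours are unchanged. The collection of monochromatic walls that avoid $B_{i-1}$ is also unchanged, so the rest of the exploration finds the same walls, with the colours $\sigma_i,\ldots,\sigma_k$ reversed. These $k$ involutions generate all sign changes of the word, which proves the first assertion.

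Now let $Q = [0,1]^d$ and $F = \emptyset$. Since the sets $T \cap Q$ are closed and convex, $H$ holds if and only if there is a path of red tiles from $\bot$ to $\top$ in $G_Q$, that is, if and only if there is no blue wall. By Lemma~\ref{lem:subword}, this happens exactly when every letter of the word is red.
\end{proof}

\section{Counting monochromatic walls}\label{sec:counting}

In this section we prove the following bound, from which the main theorems will follow easily.

\begin{prop}\label{prop:walls}
For every $0 < s < (d-1)\log_2 3$ there exists $C = C(d,s)$ such that
$$\Ex\big[ X([0,1]^d,\emptyset) \big] \, \le \, 1 + C \sum_{T \in \T} w(T)^s.$$
\end{prop}

\subsection{Two independent columns}

We begin with the precise form of~\eqref{eq:key}.

\begin{thm}\label{thm:halving}
Let $Q_1, Q_2 \subset Q$ be columns, and let $F$ be a set of tiles that contains every tile meeting both $Q_1$ and $Q_2$. Then
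$$\Ex\big[ X(Q_1,F) \big] + \Ex\big[ X(Q_2,F) \big] \, \ge \, 3\,\Ex\big[ X(Q,F) \big] - 1.$$
\end{thm}

\begin{proof}
Run the exploration of $(Q,F)$, with the notation $M_i$, $B_i$, $\sigma_i$ and $X$ as above, and set $\sigma_0 = 1$ and $\sigma_{X+1} = 0$. For $j \in \{1,2\}$ write $X_j = X(Q_j,F)$. We regard $G_{Q_j}$ as a subgraph of $G_Q$, with the same vertices $\bot$ and $\top$.

For $1 \le i \le X+1$, let $K_i^j$ be the lowest $(F \cup B_{i-1})$-admissible wall of the smaller column $Q_j$, and let $\tau_i^j$ be its colour. We set $\tau_i^j = 0$ if there is no such wall. Note that the set $B_{i-1}$ here comes from the exploration of $Q$.

\medskip
\noindent\textbf{Claim 1:} For each $j$ we have $\tau_i^j \ne 0$ for all $1 \le i \le X$. Moreover, the sequence obtained from $(\sigma_1,\ldots,\sigma_X)$ by inserting $\tau_i^j$ just before $\sigma_i$ whenever $\tau_i^j \ne \sigma_i$ is a subsequence of the word of $(Q_j,F)$.

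\begin{proof}[Proof of claim]
Let $1 \le i \le X$, and let $A$ be the component of $\bot$ in $G_{Q_j} - M_i$. Then $A \subset B_i$. The vertices of $G_{Q_j}$ outside $A$ with a neighbour in $A$ (in that graph) form a cut of $Q_j$ that is contained in $M_i$. Choose a wall $L_i$ of $Q_j$ inside this cut. It has colour $\sigma_i$ and avoids $F \cup B_{i-1}$. So $\tau_i^j \ne 0$, and by Lemma~\ref{lem:lowest}$(a)$ we have $K_i^j \prec L_i$ in $Q_j$ whenever $\tau_i^j \ne \sigma_i$.

Each vertex of $L_i$ is joined to $\bot$ by a path of $G_{Q_j}$ that lies in $B_i$. Hence, if $L$ is any wall of $Q_j$ that avoids $B_i$, then $L_i$ is disjoint from $L$ and contained in $B(L)$, and so $L_i \prec L$ by Lemma~\ref{lem:order}$(c)$. For $i < X$ this applies to both $L = K_{i+1}^j$ and $L = L_{i+1}$.

Therefore, inserting $K_i^j$ just before $L_i$ in the sequence $(L_1,\ldots,L_X)$ whenever $\tau_i^j \ne \sigma_i$ gives a stack for $(Q_j,F)$. The claim now follows from Lemma~\ref{lem:subword}.
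\end{proof}

We will count colour changes rather than letters, since an inserted letter creates two changes when its neighbours agree. Let $N$ be the number of sign changes in $(1,\sigma_1,\ldots,\sigma_X)$, and define $N_j$ in the same way from the word of $(Q_j,F)$. By Lemma~\ref{lem:switch},
\begin{equation}\label{eq:half}
\Ex[N] = \frac{\Ex[X]}{2} \qquad \text{and} \qquad \Ex[N_j] = \frac{\Ex[X_j]}{2}.
\end{equation}
Passing to a subsequence cannot increase the number of sign changes, so Claim~1 gives
$$N_j \, \ge \, N + 2\, \big| \big\{ 1 \le i \le X \,:\, \sigma_{i-1} = \sigma_i = -\tau_i^j \big\} \big|.$$
If $i \le X$ and $\tau_i^1 \ne \tau_i^2$, then one of $\tau_i^1$ and $\tau_i^2$ equals $-\sigma_i$. Adding the inequalities for $j = 1$ and $j = 2$, we obtain
\begin{equation}\label{eq:changes}
N_1 + N_2 \, \ge \, 2N + 2D,
\end{equation}
where $D$ is the number of $1 \le i \le X$ such that $\sigma_i = \sigma_{i-1}$ and $\tau_i^1 \ne \tau_i^2$.

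\medskip
\noindent\textbf{Claim 2:} $\Ex[D] \ge \big( \Ex[X] - 1 \big)/4$.

\begin{proof}[Proof of claim]
Fix $i \ge 1$, condition on $X \ge i-1$ and on the first $i-1$ walls and their colours, and write $\Pr'$ for the conditional probability. The variables $\sigma_i$, $\tau_i^1$ and $\tau_i^2$ are functions of the colours of the tiles outside $F \cup B_{i-1}$, and all three change sign when these colours are reversed. By~\eqref{eq:fresh}, these colours are independent and uniform under $\Pr'$.

Moreover, $\tau_i^j$ depends only on tiles that meet $Q_j$, and no tile outside $F$ meets both columns. So $\tau_i^1$ and $\tau_i^2$ are independent and symmetric under $\Pr'$, and hence $\Pr'\big(\tau_i^1 = \tau_i^2 \ne 0\big) \le 1/2$. Both are non-zero when $\sigma_i \ne 0$, by Claim~1, so
$$\Pr'\big( \sigma_i \ne 0, \ \tau_i^1 \ne \tau_i^2 \big) \, \ge \, \Pr'\big( \sigma_i \ne 0 \big) - \frac{1}{2}.$$
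The event on the left is preserved by reversing the colours outside $B_{i-1}$, an operation which changes the sign of $\sigma_i$ but not of $\sigma_{i-1}$. Thus $\sigma_i = \sigma_{i-1}$ on exactly half of this event. Averaging over the conditioning and summing over $i$, we get
$$\Ex[D] \, \ge \, \frac{1}{2} \sum_{i \ge 1} \bigg( \Pr(X \ge i) - \frac{\Pr(X \ge i-1)}{2} \bigg) \, = \, \frac{1}{2} \bigg( \Ex[X] - \frac{\Ex[X] + 1}{2} \bigg),$$
as claimed.
\end{proof}

Taking expectations in~\eqref{eq:changes}, and using~\eqref{eq:half} and Claim~2, we find that
$$\frac{\Ex[X_1] + \Ex[X_2]}{2} \, \ge \, \Ex[X] + \frac{\Ex[X] - 1}{2},$$
which is the required inequality.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The constant $3$ cannot be improved. Cut the left half of the unit square into $n$ rectangles of equal height, and cut the right half at the heights of their midpoints. Listed by the heights of their centres, the $2n+1$ tiles form a sequence in which each is adjacent to the next two, and the walls are the pairs of consecutive tiles. The exploration uses three tiles on average to find each monochromatic pair, so $\Ex[X] = 2n/3 + O(1)$. Columns strictly inside the two halves have $X_1 = n$ and $X_2 = n+1$. The iteration below would need the constant $4$ in order to approach the exponent $s = 2$ that is relevant to the planar conjecture.
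\end{rmk}

\subsection{Iterating the inequality}

We apply Theorem~\ref{thm:halving} along a Cantor set of columns. The gaps of the Cantor set provide the independence, and each tile is forbidden as soon as it is wide enough to bridge a gap.

\begin{proof}[Proof of Proposition~\ref{prop:walls}]
Define $\lambda$ by $\lambda^s = 3^{-(d-1)}$. Our assumption on $s$ says that $\lambda < 1/2$, so $g := 1 - 2\lambda$ is positive. Starting from $[0,1]$, repeatedly replace each interval by its two end-intervals of relative length $\lambda$. After $n$ steps there are $2^n$ intervals of length $\lambda^n$. Let $\mathcal{Q}_n$ be the set of columns whose base is a product of $d-1$ such intervals. Set $F_{-1} = \emptyset$ and
$$F_n \, = \, \big\{ T \in \T \,:\, w(T) \ge g \lambda^n \big\} \qquad \text{for } n \ge 0.$$
For $n \ge 1$, distinct intervals of the $n$th step are at distance at least $g\lambda^{n-1}$, and $\mathcal{Q}_0$ consists of a single column. Hence, for every $n \ge 0$,
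\begin{equation}\label{eq:onecolumn}
\text{a tile outside } F_{n-1} \text{ meets at most one column of } \mathcal{Q}_n.
\end{equation}

Write $y(Q,F) = \Ex\big[ X(Q,F) \big] - 1$, so that the conclusion of Theorem~\ref{thm:halving} reads
$$y(Q,F) \, \le \, \frac{y(Q_1,F) + y(Q_2,F)}{3}.$$
Let $Q \in \mathcal{Q}_n$, and split it in each of the $d-1$ horizontal directions in turn. Each split leaves a gap of size $g\lambda^n$, so the theorem applies every time with $F = F_n$. This gives
\begin{equation}\label{eq:split}
y(Q,F_n) \, \le \, 3^{-(d-1)} \sum_{Q' \in \mathcal{Q}_{n+1} \,:\, Q' \subset Q} y(Q',F_n).
\end{equation}
Now put $Y_n = \sum_{Q \in \mathcal{Q}_n} y(Q,F_{n-1})$. By Corollary~\ref{cor:forbid} and~\eqref{eq:onecolumn}, and then by~\eqref{eq:split},
$$Y_n \, \le \, |F_n \setminus F_{n-1}| + \sum_{Q \in \mathcal{Q}_n} y(Q,F_n) \, \le \, |F_n \setminus F_{n-1}| + \lambda^s\, Y_{n+1}.$$
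The walls in a stack are disjoint and non-empty, so~\eqref{eq:onecolumn} also gives $Y_n \le |\T|$ for every $n$. We may therefore iterate and let $n \to \infty$, to obtain
$$\Ex\big[ X([0,1]^d,\emptyset) \big] - 1 \, = \, Y_0 \, \le \, \sum_{n \ge 0} \lambda^{ns}\, |F_n \setminus F_{n-1}| \, \le \, g^{-s} \sum_{T \in \T} w(T)^s,$$
where the last step holds because $\lambda^n \le w(T)/g$ for every $T \in F_n$. This proves the proposition with $C = g^{-s}$.
\end{proof}

\section{The proof of the main theorems}\label{sec:proofs}

We start with the general crossing estimate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:switch}, Jensen's inequality and Proposition~\ref{prop:walls},
$$\Pr(H) \, = \, \Ex\big[ 2^{-X} \big] \, \ge \, 2^{-\Ex[X]} \, \ge \, 2^{-1-CS},$$
where $X = X([0,1]^d,\emptyset)$. This is the first bound.

For the second we may assume that $S^{-1/s} \ge 4$, since otherwise the bound is trivial if $c$ is small enough. Set $m = \lfloor S^{-1/s}/4 \rfloor \ge S^{-1/s}/8$, and consider the $m^{d-1}$ columns whose bases are products of the intervals
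$$\bigg[ \frac{j}{m}, \, \frac{j}{m} + \frac{1}{2m} \bigg], \qquad 0 \le j < m.$$
Every tile has width at most $S^{1/s} < 1/(2m)$, so no tile meets two of these columns, and their crossing events are independent. Stretching one of them horizontally onto $[0,1]^d$ gives a cover by convex sets for which the sum of the $s$th powers of the widths is at most $(2m)^s S \le 1$. By the first bound, each column has a red crossing with probability at least $2^{-1-C}$. Hence
$$1 - \Pr(H) \, \le \, \exp\big( - 2^{-1-C} m^{d-1} \big),$$
which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
Let $s = d + 1/10$, which is permitted by~\eqref{eq:numerology}. A cube of side $\ell$ has width at most $\sqrt{d}\,\ell$, and the volumes of the cubes sum to $1$. So if all sides are at most $\delta \le 1$, then
$$S \, \le \, d^{s/2}\, \delta^{1/10}.$$
Both assertions now follow from Theorem~\ref{thm:main}.
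\end{proof}

The same proof works for any tiling by convex bodies whose volumes are at least a constant times $\diam(T)^d$.

\begin{rmk}
Benjamini's formulation allows infinitely many tiles, in which case there need not be any finite chain of tiles from bottom to top. Theorem~\ref{thm:cubes} holds for countable tilings $\{T_1,T_2,\ldots\}$ that cover every point of the cube, if a crossing is taken to be a compact connected subset of the closure of the red region that meets both faces. Indeed, for $0 < \eps \le \delta$, replace $T_n$ by its closed $\eps 2^{-n}$-neighbourhood. By compactness, finitely many of the enlarged tiles cover the cube, and for them $S = O(\delta^{1/10})$. Let $H_\eps$ be the event that finitely many enlarged red tiles contain a crossing. Theorem~\ref{thm:main} bounds $\Pr(H_\eps)$ from below uniformly in $\eps$, and the events $H_\eps$ decrease as $\eps \downarrow 0$. On their intersection, a subsequential Hausdorff limit of crossing paths is a crossing in the above sense.
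\end{rmk}

To find infinite clusters we apply Theorem~\ref{thm:main} in a cone. This is possible because projective maps preserve convexity.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Write points of $\RR^d$ as $(x,t)$ with $x \in \RR^{d-1}$, and for $R > 1$ let
$$K_R \, = \, \big\{ (x,t) \,:\, 1 \le t \le R, \ x \in [0,t]^{d-1} \big\}.$$
The map $(x,t) \mapsto (x/t, 1/t)$ is a homeomorphism from $K_R$ to $[0,1]^{d-1} \times [1/R,1]$ that takes segments to segments. After an affine change of the last coordinate, it turns the non-empty sets $T \cap K_R$ into a finite cover of $[0,1]^d$ by compact convex sets.

If $(x,t)$ and $(x',t')$ lie in $T \cap K_R$, then
$$\bigg\| \frac{x}{t} - \frac{x'}{t'} \bigg\|_\infty \, \le \, \frac{\|x - x'\|_\infty}{t} + \frac{\|x'\|_\infty}{t'} \cdot \frac{|t - t'|}{t} \, \le \, \frac{2\diam(T)}{t}.$$
Moreover, $t \ge \max\big\{1, \dist(0,T)/\sqrt{d}\big\} \ge \big(1 + \dist(0,T)\big)/(2\sqrt{d})$. So the image of $T \cap K_R$ has width at most
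$$\min\bigg\{ 1, \, \frac{4\sqrt{d}\, \diam(T)}{1 + \dist(0,T)} \bigg\}.$$
By~\eqref{eq:summable}, the sum $S$ in Theorem~\ref{thm:main} is therefore bounded uniformly in $R$. Hence the probability that a red path in $K_R$ joins $\{t = 1\}$ to $\{t = R\}$ is bounded away from $0$. These events decrease with $R$, and only finitely many tiles meet the bottom of the cone, so red percolates with positive probability.

The intersection graph of $\T$ is locally finite, and red percolates if and only if the red tiles span an infinite component of this graph. This event is unaffected by changing finitely many colours, so it has probability $1$ by Kolmogorov's zero--one law. The same holds for blue, by symmetry.
\end{proof}

Finally, we turn to stationary tessellations.

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Let $s = d + 1/10$. If $z(T) \in v + [0,1)^d$ with $v \in \Z^d$, and $\diam(T) = r$, then $\dist(0,T) \ge |v| - \sqrt{d} - r$. By stationarity, the expectation of the sum in~\eqref{eq:summable} is thus at most
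$$\Ex\bigg[ \sum_{T \,:\, z(T) \in [0,1)^d} f\big(\diam(T)\big) \bigg],$$
where
$$f(r) \, = \, \sum_{v \in \Z^d} \min\bigg\{ 1, \, \frac{r}{1 + (|v| - \sqrt{d} - r)_+} \bigg\}^s.$$
We claim that $f(r) = O(r^d)$. If $r \le 1$, then $f(r) = O(r^s)$, because $s > d$. If $r > 1$, then there are $O(r^d)$ terms with $|v| \le 2(\sqrt{d} + r)$, and each remaining term is at most $(2r/|v|)^s$, so the remaining terms also sum to $O(r^d)$. Hence, if $m_d < \infty$, then~\eqref{eq:summable} holds almost surely. Applying Theorem~\ref{thm:infinite} conditionally on the tessellation proves the first assertion.

For the second, let $R_0 = 1$ and $R_n = 2^{n+1} R_{n-1}$. Choose nested random grids as follows. The $0$-blocks are the unit cubes of a uniformly translated copy of $\Z^d$. Given the $(n-1)$-blocks, group them into a grid of $n$-blocks, which are cubes of side $R_n$, choosing uniformly among the possible translates. The law of this hierarchy is invariant under translations.

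For $n \ge 1$, the \emph{shell} of an $n$-block is the union of those of its $(n-1)$-blocks that touch its boundary. We cut each shell into $2d$ boxes according to a fixed rule. The $0$-block containing a given point lies in the shell of its $n$-block with probability at most $2d R_{n-1}/R_n$, which is summable in $n$. So almost surely every $0$-block lies in only finitely many shells. Any two shells are either nested or have disjoint interiors. We take as tiles the boxes of the maximal shells, together with the $0$-blocks that lie in no shell. This is a stationary convex tessellation, and for $0 \le a < d$ it satisfies
$$m_a \, \le \, d^{a/2} + \sum_{n \ge 1} \frac{2d}{R_n^d} \big( \sqrt{d}\, R_n \big)^a \, < \, \infty.$$

Fix a $0$-block. For all large $n$, the shell of the $n$-block containing it is maximal and surrounds it. Given the tessellation, each of these shells is entirely blue with probability $2^{-2d}$, independently of the others. So almost surely infinitely many of them are entirely blue, and likewise infinitely many are entirely red. Since this holds for every $0$-block, neither colour percolates.
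\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMT} D.~Ahlberg, S.~Griffiths, R.~Morris and V.~Tassion, Quenched Voronoi percolation, \emph{Adv. Math.} \textbf{286} (2016), 889--911.

\bibitem{ADA} M.~Aizenman, B.~Duplantier and A.~Aharony, Path-crossing exponents and the external perimeter in 2D percolation, \emph{Phys. Rev. Lett.} \textbf{83} (1999), 1359--1362.

\bibitem{B} I.~Benjamini, Percolation and coarse conformal uniformization, arXiv:1510.05196.

\bibitem{BK} I.~Benjamini and G.~Kalai, Around two theorems and a lemma by Lucio Russo, \emph{Math. Mech. Complex Syst.} \textbf{6} (2018), 69--75.

\bibitem{BKS} I.~Benjamini, G.~Kalai and O.~Schramm, Noise sensitivity of Boolean functions and applications to percolation, \emph{Publ. Math. IH\'ES} \textbf{90} (1999), 5--43.

\bibitem{BR} B.~Bollob\'as and O.~Riordan, The critical probability for random Voronoi percolation in the plane is $1/2$, \emph{Probab. Theory Related Fields} \textbf{136} (2006), 417--468.

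\bibitem{CR} M.~Campanino and L.~Russo, An upper bound on the critical percolation probability for the three-dimensional cubic lattice, \emph{Ann. Probab.} \textbf{13} (1985), 478--491.

\bibitem{DRRV} H.~Duminil-Copin, A.~Rivera, P.-F.~Rodriguez and H.~Vanneuville, Existence of an unbounded nodal hypersurface for smooth Gaussian fields in dimension $d \ge 3$, \emph{Ann. Probab.} \textbf{51} (2023), 228--276.

\bibitem{L} Z.~Li, Site percolation, random walk and isoperimetric dimension on planar triangulations, arXiv:2612.22187.

\bibitem{M} J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{OAI} OpenAI, Cardy's formula for critical Poisson--Voronoi percolation, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{P} R.~Peled, On the site percolation threshold of circle packings and planar graphs, arXiv:2001.10855.

\bibitem{Sm} S.~Smirnov, Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{333} (2001), 239--244.

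\bibitem{T} V.~Tassion, Crossing probabilities for Voronoi percolation, \emph{Ann. Probab.} \textbf{44} (2016), 3385--3398.

\bibitem{Ti} \'A.~Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013), 475--480.

\end{thebibliography}

\end{document}
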